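# Optimal adaptive sample splitting for randomization tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sample splitting lets a randomization test use a fitted model of the conditional average treatment effect (CATE) while remaining exactly valid. Against dense high-dimensional effects, a random split keeps at most half of the information in the trial. Zhang and Gao (2025) proposed choosing the split adaptively, but did not determine how much this can gain or which rule is best. We answer both questions in their Gaussian outcome model, for a class of alternatives that includes high-dimensional linear CATEs. Among all rules that reveal assignments one at a time, followed by any learner and any additive holdout statistic, it is asymptotically optimal to reveal the unit whose fitted effect is closest to zero. The optimal efficiency is a universal constant $\kappa\in(0.87,0.903)$, the value of a Brownian stopping problem. The cost of splitting thus falls from 41% more units to less than 7.3%, and no valid split with an additive statistic removes it entirely. If the holdout statistic is unrestricted, half of the sample can be revealed with no asymptotic loss of power, and one half is the exact threshold for sequential rules.

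## 1 Introduction

### 1.1 Sample splitting in subgroup analysis

Subgroup analyses of a randomized trial ask where a treatment has an effect. Randomization tests answer this with exact error control, but their power depends on a statistic that points in the direction of the unknown effect. A common remedy is to learn the direction on a *nuisance fold* and test on a separate *inference fold*. The resulting $p$-values are valid conditionally on everything the analyst has seen, and the null ones are independent across subgroups.

The price is power. Random splitting loses a factor $\sqrt2$ in signal-to-noise ratio in several high-dimensional testing problems (Kim and Ramdas, 2024; Shekhar et al., 2022). Zhang and Gao (2025) observed that the split need not be random. Their procedure, AdaSplit, reveals assignments sequentially and holds back those it can predict best. They prove validity and report large gains in simulations. Their analysis of the best inference fold takes the CATE as known, so it leaves open the trade-off between learning and testing.

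### 1.2 Contributions

We solve this allocation problem in the regime where the CATE can be detected but cannot be estimated consistently. The best test without splitting has limiting power $\Phi(\lambda-z_\alpha)$, where $\lambda$ measures the signal. A procedure has *efficiency* $e$ if its limiting power is $\Phi(\lambda\sqrt e-z_\alpha)$. Since $\lambda$ is proportional to the sample size, such a procedure needs $e^{-1/2}$ times as many units.

For statistics that are sums over held-out units, our results are as follows.

| Choice of nuisance fold | Best efficiency | Extra units needed |
|---|---|---|
| At random, or from covariates and outcomes | $1/2$ | 41% |
| Sequentially, using revealed assignments | exactly $\kappa\in(0.87,0.903)$ | between 5.2% and 7.3% |
| By any valid rule | between $\kappa$ and $63/64$ | more than 0.7% |

There are three main findings.

1. **An optimal rule.** A deterministic algorithm attains $\kappa$ without knowing the signal strength or the noise level. No sequential rule or learner does better (Theorem 2).
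2. **A minimax guarantee.** For linear CATEs, the algorithm has the optimal power in every direction of the effect (Corollary 1).
3. **A phase transition.** With unrestricted statistics, revealing a share $t$ of the sample can be free exactly when $t\le1/2$ (Theorem 3).

The key step shows that the fitted effects of different units behave like Brownian particles under *every* sequential rule, although the rule itself chooses the data that drive them. Revealing a unit removes its particle and forfeits its squared position.

### 1.3 Related work

The closest work is Zhang and Gao (2025). From it we take the framework, the validity argument, and the idea of revealing uncertain units first, which is related to uncertainty sampling (Lewis and Gale, 1994). Sequential unmasking also underlies the methods of Duan et al. (2022) and Cheng et al. (2025). Cox (1975), Yin and Small (2026) and Gui et al. (2026) study the *size* of a split, whereas we also optimize its membership. Chakraborty et al. (2026) analyze the power of masking methods in a normal means problem.

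Another approach avoids splitting, by refitting under each randomization, by martingale statistics (Chatterjee and Ramdas, 2025), or by fitting without the assignments (Zheng and Zhang, 2026). Our question is how much power survives when validity must hold conditionally on a revealed fold.

Brownian stopping with a prescribed law for the stopping time is studied by Beiglböck et al. (2018) and Bayraktar and Miller (2019). Our proofs use the diffuse-and-cut barriers developed for particle systems with selection (Carinci et al., 2016; De Masi et al., 2019). Those particles are driven by independent noise. Ours are all driven by the same adaptively revealed assignments.

### 1.4 Notation & Assumptions

Unit $i\in[n]$ has covariates $X_i$, assignment $Z_i$ and outcome $Y_i=Y_i(Z_i)$. Put $\xi_i=2Z_i-1$. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, $\bar\Phi=1-\Phi$, and $z_\alpha=\Phi^{-1}(1-\alpha)$. For matrices, $\|\cdot\|$ is the operator norm. A fixed number $K$ of subgroups $\mathcal S_k=\{i:X_i\in\mathcal X_k\}$ partition the units.

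**Assumption 1.** The $Z_i$ are i.i.d. Bern$(1/2)$ and independent of the covariates and potential outcomes.

Validity needs only Assumption 1. The next two assumptions are used for power. In them, the covariate law, the function $\mu$ and the positive semidefinite kernel $G$ may depend on $n$.

**Assumption 2.** The $X_i$ are i.i.d., $\mathbb P(X_1\in\mathcal X_k)\to\pi_k>0$, and
$$Y_i=\mu(X_i)+(Z_i-\tfrac12)\tau(X_i)+\epsilon_i,$$
with independent $\mathcal N(0,\nu^2)$ errors. Under $\mathbb P_0$, $\tau=0$. Under $\mathbb P_1$, $\tau$ is an independent centered Gaussian process with covariance $4\sqrt2\,\nu^2\lambda\,G(x,x')/n$, for a fixed $\lambda>0$. An estimator $\hat\mu$ computed from $(X,Y)$ satisfies $n^{-1}\sum_i[\hat\mu(X_i)-\mu(X_i)]^4\to0$ in $\mathbb P_0$-probability.

Write $G_{ij}=G(X_i,X_j)$ for $i\ne j$, and set $G_{ii}=0$.

**Assumption 3.** $\mathbb EG_{12}^2\to1$, $\mathbb EG_{12}^8=O(1)$ and $\mathbb EG(X_1,X_1)^2=o(n)$. Moreover, $\mathbb E[M_{12}M_{23}M_{34}M_{41}]\to0$ for both $M_{ij}=G_{ij}$ and $M_{ij}=G_{ij}^2-1$.

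The last condition says that no single direction dominates the effect, and that each unit is informed about equally by all parts of the sample. Appendix A.6 verifies Assumption 3 in two cases, both with $d\to\infty$:

- **Linear effects:** $X_i\sim\mathcal N(0,I_d)$, $G(x,x')=x^\top x'/\sqrt d$ and $d=o(n)$.
- **Interactions of fixed order $p$:** $X_i$ is uniform on $\{\pm1\}^d$, $G(x,x')=\binom dp^{-1/2}\sum_{|S|=p}\prod_{a\in S}x_ax_a'$ and $\binom dp=o(n)$.

## 2 Randomization tests after splitting

### 2.1 Splits

A split is a possibly randomized rule that returns a nuisance fold $\mathcal I$ and a record $\mathcal F$ containing $(X,Y,\mathcal I,Z_{\mathcal I})$. Let $\mathcal J=[n]\setminus\mathcal I$ and $\mathcal J_k=\mathcal J\cap\mathcal S_k$. We consider three nested classes.

- A split is **blind** if $\mathcal I$ depends only on $(X,Y)$ and independent randomness.
- It is **sequential** if it reveals assignments one at a time. The next unit and the decision to stop may depend on $(X,Y)$, independent randomness and the assignments already revealed. These variables form the record.
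- It is **valid** if, under $\mathbb P_0$ and given $\mathcal F$, the assignments $Z_{\mathcal J}$ are i.i.d. Bern$(1/2)$.

AdaSplit is sequential.

### 2.2 Subgroup tests

The hypothesis $H_{0,k}$ states that $Y_i(1)=Y_i(0)$ for all $i\in\mathcal S_k$. A test is a rejection event $R_k$, determined by $(\mathcal F,Z_{\mathcal J_k})$, with $\mathbb P_0(R_k\mid\mathcal F)\le\alpha$. It is **additive** if
$$R_k=\Big\{\sum_{j\in\mathcal J_k}c_j\xi_j\ge c_0\Big\}$$
for $\mathcal F$-measurable coefficients. Because $Z_j$ is binary, this covers the randomization test of every statistic $\sum_{j\in\mathcal J_k}f(X_j,Y_j,Z_j)$ with $f$ learned from $\mathcal F$. Examples are the augmented inverse probability weighted statistic of Zhang and Gao, held-out log-likelihood ratios, and held-out prediction losses.

Define
$$r_i=Y_i-\hat\mu(X_i),\qquad u_i=r_i/\|r\|_2,\qquad w_i=u_i^2,\qquad w(D)=\sum_{i\in D}w_i.$$
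We measure a fold $D$ by its share $w(D)$ of the residual sum of squares. The *score*
$$h_j(\mathcal I)=\sum_{i\in\mathcal I}G_{ij}u_i\xi_i$$
is a rescaled kernel estimate of $\tau(X_j)$. With $A_{ij}=u_iu_jG_{ij}$, we use the statistics
$$T_k=\sum_{j\in\mathcal J_k}u_jh_j(\mathcal I)\,\xi_j,\qquad Q=\xi^\top A\,\xi/\sqrt2.$$
Their reference distributions redraw the held-out assignments with $\mathcal F$ fixed. The statistic $T_k$ is additive, and $Q$ is not.

## 3 Optimal adaptive splitting

Assumptions 1–3 are in force unless stated otherwise. All $o_{\mathbb P}(1)$ terms in this section hold under both $\mathbb P_0$ and $\mathbb P_1$.

### 3.1 Conditional power analysis

The *retained information* of a split is
$$\mathcal E_k=2\sum_{j\in\mathcal J_k}w_jh_j(\mathcal I)^2,\qquad\mathcal E=\sum_{k=1}^K\mathcal E_k.$$

**Theorem 1.** *Consider any valid split.*

*(a) Every additive test satisfies*
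$$\mathbb P_1(R_k\mid\mathcal F)\le\Phi\big(\lambda\sqrt{\mathcal E_k}-z_\alpha\big)+o_{\mathbb P}(1).$$
*The randomization test based on $T_k$ attains equality if $\mathcal E_k$ is bounded away from zero in probability.*

*(b) For $K=1$, the same holds for arbitrary tests, with $\mathcal E+w(\mathcal J)^2$ in place of $\mathcal E_k$ and $Q$ in place of $T_k$.*

Part (a) bounds all learners at once, so it remains to optimize the split. Part (b) with $\mathcal I=\emptyset$ gives the unsplit benchmark $\Phi(\lambda-z_\alpha)$.

### 3.2 A Brownian stopping problem

Let $B$ be a standard Brownian motion. Let $\sigma$ range over the possibly randomized stopping times that are uniformly distributed on $[0,1]$. Define
$$V(t)=2\sup_\sigma\mathbb E[B_t^2;\sigma>t],\qquad\Lambda(t)=2\inf_\sigma\mathbb E[B_\sigma^2;\sigma\le t],\qquad\kappa=\sup_{0\le t\le1}V(t).$$
Here $B$ stands for the score of a typical unit, and $\sigma$ for the time at which the unit is revealed. The identity $\mathbb EB_{t\wedge\sigma}^2=\mathbb E(t\wedge\sigma)$ gives
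$$V(t)+\Lambda(t)+(1-t)^2=1.\tag{1}$$
The three terms represent the information retained, the information spent on learning, and the information in pairs of held-out units, which an additive statistic cannot use.

**Proposition 1.** *The function $\Lambda$ is continuous and nondecreasing, and $\Lambda(t)=0$ if and only if $t\le1/2$. Moreover,*
$$0.87<V(0.7)\le\kappa<0.903.$$

To see where $1/2$ comes from, suppose that paths are stopped only at the origin, at unit rate. The surviving density at the origin is then $(t^{-1/2}-2t^{1/2})/\sqrt{2\pi}$, which runs out at $t=1/2$.

The explicit recursion (8) in the appendix computes $V$ to any prescribed accuracy. We write $t^*$ for a maximizer of $V$.

### 3.3 The algorithm and its optimality

**Algorithm 1** (input: $t\in(0,1)$). Start with $\mathcal I=\emptyset$. While $w(\mathcal I)<t$, repeat the following steps, breaking ties by index.

1. Choose the subgroup $k$ with the smallest revealed share $w(\mathcal I\cap\mathcal S_k)/w(\mathcal S_k)$, ignoring subgroups of weight zero.
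2. Choose the unit $j\in\mathcal J_k$ with the smallest $|h_j(\mathcal I)|$.
3. Reveal $Z_j$, add $j$ to $\mathcal I$, and update the scores.

Return the randomization $p$-values of $T_1,\dots,T_K$.

The split takes $O(n^2)$ kernel evaluations.

**Theorem 2.**

*(a) Every sequential split satisfies $\mathcal E\le V(w(\mathcal I))+o_{\mathbb P}(1)\le\kappa+o_{\mathbb P}(1)$.*

*(b) Algorithm 1 satisfies $\mathcal E_k=\pi_kV(t)+o_{\mathbb P}(1)$ for every $k$.*

*(c) Every blind split satisfies $\mathcal E=2w(\mathcal I)w(\mathcal J)+o_{\mathbb P}(1)\le\frac12+o_{\mathbb P}(1)$.*

*(d) Every valid split satisfies $\mathcal E\le\frac{63}{64}+o_{\mathbb P}(1)$.*

By Theorems 1 and 2, Algorithm 1 with $t=t^*$ has limiting power $\Phi(\lambda\sqrt{\pi_k\kappa}-z_\alpha)$ in subgroup $k$. In the limit, no sequential split can increase one $\mathcal E_k$ without decreasing another. For $K=1$, the largest limiting power of a sequential split with an additive test is exactly
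$$\Phi\big(\lambda\sqrt\kappa-z_\alpha\big).$$
The concrete choice $t=0.7$ already has efficiency above $0.87$.

The certainty score of Zhang and Gao is an increasing function of $|r_j\hat\tau(X_j)|$. Algorithm 1 drops the residual from this ranking. Revealing unit $j$ forfeits information proportional to $w_jh_j^2$ and advances learning by $w_j$, so the residual cancels from the ratio of cost to benefit.

### 3.4 Validity

The following is the validity theorem of Zhang and Gao (2025), in the form needed here.

**Proposition 2.** *Under Assumption 1 alone, consider any sequential split. Given the record and the assignments in non-null subgroups, the null subgroup $p$-values are independent, and each is at most $\alpha$ with probability at most $\alpha$.*

The error guarantees of Algorithm 1 therefore hold at every sample size, even if $G$ and $\hat\mu$ are misspecified.

## 4 Consequences

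### 4.1 Minimax power for linear effects

Power under $\mathbb P_1$ is an average over effects. For linear CATEs the same limit holds in every direction.

**Corollary 1.** *Let $K=1$, $X_i\sim\mathcal N(0,I_d)$, $d\to\infty$ and $d=o(n)$. Let $\mu$ be affine and $\hat\mu$ its least-squares estimate. Consider the effects $\tau(x)=x^\top\beta$ with $\|\beta\|^2=4\nu^2\lambda\sqrt{2d}/n$.*

*Algorithm 1 with $t=t^*$ has power tending to $\Phi(\lambda\sqrt\kappa-z_\alpha)$, uniformly over this sphere. No sequential split with an additive test has a larger limiting worst-case power, even if it knows $\mu$, $\nu$ and $\lambda$.*

### 4.2 Half of the sample can be revealed for free

Suppose now that the analyst wants to inspect a given share of the trial and is willing to use a non-additive statistic afterwards.

**Theorem 3.** *Let $K=1$ and $t\in(0,1)$. Among sequential splits with $w(\mathcal I)\ge t$, followed by arbitrary tests, the largest limiting power is*
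$$\Phi\big(\lambda\sqrt{1-\Lambda(t)}-z_\alpha\big).$$
*It is attained by the split of Algorithm 1 with the statistic $Q$. It equals the unsplit optimum if and only if $t\le1/2$. For blind splits, the corresponding optimum is $\Phi(\lambda\sqrt{1-t^2}-z_\alpha)$.*

When $K=1$ and $\hat\mu=\mu$, the order used by Algorithm 1 does not depend on a unit's residual before that unit is chosen. Under $\mathbb P_0$ the residuals then appear as an i.i.d. sequence, so $w(\mathcal I)-|\mathcal I|/n\to0$ in probability. A share of one half is then asymptotically half of the units.

## 5 Discussion

For dense high-dimensional effects, most of the loss from sample splitting comes from choosing the fold blindly. Three questions remain.

**Non-sequential splits.** A valid rule may inspect all assignments, provided that the held-out ones remain uniform given its record. We have shown only that the best efficiency in this class lies in $[\kappa,63/64]$.

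**Other effect structures.** Assumption 3 excludes localized kernels such as histograms. Sparse effects and effects of known sign are also outside our model. The algorithm remains valid in these cases, but we make no optimality claim for them. In particular, we have not computed the efficiency of the original AdaSplit, which targets positive effects.

**Finite samples.** Our power results are limits as the dimension and the sample size grow. We have not quantified how quickly they are approached.

## Appendix A Technical proofs

Probabilities for the trial are under $\mathbb P_0$ unless stated otherwise. Constants $C$ do not depend on $n$ or on the grid size $N$ introduced below.

### A.1 Preliminary lemmas

Let $\tilde A_{ij}=u_iu_j(G_{ij}^2-1)$ for all $i,j$.

**Lemma 1.** *In probability,*
$$\eta:=\|A\|+\|\tilde A\|+\sum_{i,j}w_i^2w_jG_{ij}^4+\sum_k|w(\mathcal S_k)-\pi_k|\to0.$$

*Proof.* Put $a_i=\epsilon_i/(\nu\sqrt n)$, which is independent of $X$. Let $M_{ij}$ be $G_{ij}$ or $G_{ij}^2-1$, and let $M^a=(a_ia_jM_{ij})$.

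Expand $\mathbb E\operatorname{tr}(M^a)^4$. The terms with four distinct indices sum to $o(1)$ by Assumption 3. The other $O(n^3)$ terms are each $O(n^{-4})$, because $\mathbb EM_{ij}^4=O(1)$. Hence $\|M^a\|=o_{\mathbb P}(1)$.

The condition on $\hat\mu$ gives $\|r\|^2/n\to\nu^2$ and $n\sum_i(u_i-a_i)^4\to0$ in probability. Also $n\sum_ia_i^4$ and $n\sum_iu_i^4$ are $O_{\mathbb P}(1)$. By Cauchy–Schwarz,
$$\|M^u-M^a\|_F^2\le\Big(n^{-2}\sum_{i,j}M_{ij}^4\Big)^{1/2}\Big(n^2\sum_{i,j}(u_iu_j-a_ia_j)^4\Big)^{1/2}=o_{\mathbb P}(1).\tag{2}$$
This handles the first two terms of $\eta$.

Since $\tilde A_{ii}=-w_i$, we have $\max_iw_i\le\|\tilde A\|$. The third term is at most
$$\max_iw_i\cdot\Big(n^{-2}\sum_{i,j}G_{ij}^8\Big)^{1/2}n\sum_iu_i^4=o_{\mathbb P}(1).$$
The last term vanishes by the law of large numbers and $\|u-a\|_2=o_{\mathbb P}(1)$. ∎

The following bounds hold simultaneously for all sets $D,D'\subseteq[n]$, which is what allows adaptive selection:
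$$\big|\|A_{DD'}\|_F^2-w(D)w(D')\big|\le\eta,\tag{3}$$
$$\sum_jw_j\Big(\sum_{i\in D}w_iG_{ij}^2-w(D)\Big)^2\le\eta^2,\qquad\sum_{j,j'}w_jw_{j'}\Big(\sum_{i\in D}w_iG_{ij}G_{ij'}\Big)^2\le\eta^2(1+\eta).\tag{4}$$
Indeed, with $P_D$ the coordinate projection onto $D$, the three left sides equal $|u^\top P_D\tilde AP_{D'}u|$, $\|\tilde AP_Du\|^2$ and $\|AP_DA\|_F^2$.

By the subsequence criterion for convergence in probability, we may condition on $(X,Y)$ when convenient. We then treat $u$ and $G$ as deterministic, with $\eta\to0$.

**Lemma 2.** *Let $S=g^\top\xi+\xi^\top M\xi/\sqrt2$, where $g$ and $M$ are deterministic and $M$ is symmetric with zero diagonal. Suppose that $s^2=\|g\|_2^2+\|M\|_F^2$ is bounded and $\|g\|_\infty+\|M\|\to0$. For each fixed real $b$, $\mathbb Ee^{\mathrm ibS}-e^{-b^2s^2/2}\to0$ and $\mathbb Ee^{bS}=O(1)$.*

*Proof.* We use the invariance principle of Mossel et al. (2010). For a multilinear polynomial with bounded degree, bounded variance and vanishing maximal influence, replacing signs by standard Gaussians changes the characteristic function by $o(1)$. Here every influence is at most $\|g\|_\infty^2+2\|M\|^2$.

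In the Gaussian case, diagonalize $M$. Write $m_a$ for its eigenvalues, $g'$ for the rotated vector, and $y_a=\mathrm i\sqrt2\,bm_a$. Since $\operatorname{tr}M=0$, the log characteristic function is
$$-\frac12\sum_a\Big[\log(1-y_a)+y_a+\frac{b^2g_a'^2}{1-y_a}\Big]=-\frac{b^2s^2}2+o(1).$$

The second claim follows from Cauchy–Schwarz and two standard bounds. The first is $\mathbb Ee^{bg^\top\xi}\le e^{b^2\|g\|^2/2}$. The second is $\mathbb Ee^{b\xi^\top M\xi}\le e^{Cb^2\|M\|_F^2}$, valid when $|b|\|M\|$ is below an absolute constant (Rudelson and Vershynin, 2013). ∎

In particular, $Q\Rightarrow\mathcal N(0,1)$.

**Lemma 3.** *The likelihood ratio $L=d\mathbb P_1/d\mathbb P_0$ satisfies $\log L=\lambda Q-\lambda^2/2+o_{\mathbb P}(1)$. It is uniformly integrable, so $\mathbb P_1$ is contiguous to $\mathbb P_0$.*

*Proof.* Put $\zeta_i=\xi_i[Y_i-\mu(X_i)]/\nu$. Given $(X,\xi)$, the vector $\zeta$ is $\mathcal N(0,I)$ under $\mathbb P_0$ and $\mathcal N(0,I+\Gamma)$ under $\mathbb P_1$, where $\Gamma_{ij}=\sqrt2\lambda G(X_i,X_j)/n$.

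Assumption 3 gives $\sum_i\Gamma_{ii}^2\to0$ and $\|\Gamma\|_F^2\to2\lambda^2$ in probability. The trace argument of Lemma 1, with $a_i=n^{-1/2}$, then gives $\|\Gamma\|=o_{\mathbb P}(1)$. Expanding in the eigenvalues of $\Gamma$,
$$\log L=\tfrac12\zeta^\top\Gamma(I+\Gamma)^{-1}\zeta-\tfrac12\log\det(I+\Gamma)=\tfrac12(\zeta^\top\Gamma\zeta-\operatorname{tr}\Gamma)-\tfrac14\|\Gamma\|_F^2+o_{\mathbb P}(1).$$
The diagonal part of the first term on the right is $o_{\mathbb P}(1)$. Its off-diagonal part is $\lambda\sum_{i,j}a_ia_jG_{ij}\xi_i\xi_j/\sqrt2$, which equals $\lambda Q+o_{\mathbb P}(1)$ by (2).

Finally, $L$ is nonnegative with mean one, and its weak limit also has mean one. This implies uniform integrability. ∎

### A.2 Proof of Theorem 1

**Reduction to an exponential tilt.** Write $Q=Q_{\mathcal I}+S$, where $Q_{\mathcal I}=\mathbb E[Q\mid\mathcal F]=O_{\mathbb P}(1)$ and
$$S=g^\top\xi_{\mathcal J}+\xi_{\mathcal J}^\top A_{\mathcal J\mathcal J}\xi_{\mathcal J}/\sqrt2,\qquad g_j=\sqrt2\,u_jh_j(\mathcal I).\tag{5}$$
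Then $\|g_{\mathcal J_k}\|^2=\mathcal E_k$. By (3), $\operatorname{Var}(S\mid\mathcal F)=\mathcal E+w(\mathcal J)^2+o_{\mathbb P}(1)$.

Validity gives $h_j(\mathcal I)=\mathbb E[h_j([n])\mid\mathcal F]$. By Jensen's inequality and (4),
$$\mathbb E\Big[\sum_jw_jh_j(\mathcal I)^4\,\Big|\,X,Y\Big]\le3\sum_jw_j\Big(\sum_iw_iG_{ij}^2\Big)^2\le3(1+\eta)^2.$$
Since $\max_j w_j\le\eta$, it follows that $\|g\|_2=O_{\mathbb P}(1)$ and $\|g\|_\infty=o_{\mathbb P}(1)$.

Let $\tilde L=e^{\lambda Q-\lambda^2/2}\mathbf 1\{\eta\le c\}$. For a small constant $c$, the exponential bound quoted in Lemma 2 makes $\tilde L$ bounded in $L^2$. Lemma 3 therefore gives $\mathbb E|L-\tilde L|\to0$. By Jensen's inequality, $\mathbb E[\tilde L\mid\mathcal F]$ is bounded away from zero in probability. Bayes' formula now yields
$$\mathbb P_1(R_k\mid\mathcal F)=\frac{\mathbb E[\mathbf 1_{R_k}e^{\lambda S}\mid\mathcal F]}{\mathbb E[e^{\lambda S}\mid\mathcal F]}+o_{\mathbb P}(1).\tag{6}$$
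It suffices to analyze this ratio along arbitrary deterministic sequences satisfying the conditions of Lemma 2. We may pass to subsequences on which all variances and covariances converge.

**Part (b) and attainment.** Lemma 2 makes $S$ asymptotically normal and $e^{\lambda S}$ uniformly integrable. The Neyman–Pearson lemma gives (b), including equality for the test based on $Q$.

Let $v$ be a unit vector with $\|v\|_\infty\to0$. Applied to linear combinations, Lemma 2 shows that $(v^\top\xi,S)$ is asymptotically jointly normal, with covariance $v^\top g$. Thus
$$v^\top\xi\Rightarrow\mathcal N(0,1)\ \text{ without the tilt},\qquad v^\top\xi-\lambda v^\top g\Rightarrow\mathcal N(0,1)\ \text{ with it}.\tag{7}$$
Taking $v$ proportional to $g_{\mathcal J_k}$ proves the equality in (a).

**The bound in (a).** The coefficients $c_j$ may be very uneven, so we separate the large ones as in Servedio (2007). Choose integers $\ell\to\infty$ with $\ell(\|g\|_\infty^2+\|A\|^2)\to0$. Let $H$ index the $\ell$ largest $|c_j|$ in $\mathcal J_k$, or all of $\mathcal J_k$ if it has fewer elements. Let $\gamma=\min_{j\in H}|c_j|$, and let $c'$ be the restriction of $c$ to $\mathcal J_k\setminus H$.

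Deleting from $S$ all terms that involve $H$ changes it by $o(1)$ in $L^2$. By the exponential moment bound, this changes the ratio in (6) by $o(1)$. After the deletion, $\xi_H$ is uniform and independent of the other signs under the tilt. There are two cases.

*Case 1: $c'=0$ or $\|c'\|_2\le\ell^{1/4}\gamma$.* We claim that $R_k$ agrees with $\{c_H^\top\xi_H\ge c_0\}$ with probability $1-o(1)$. This is immediate if $c'=0$.

Otherwise $|H|=\ell$ and $\gamma>0$. By Erdős (1945), $c_H^\top\xi_H$ lies in any open interval of length $2\gamma$ with probability at most $\ell^{-1/2}$. Together with Chebyshev's inequality, this gives
$$\mathbb P\big(|c_H^\top\xi_H-c_0|\le\ell^{3/8}\gamma\big)=O(\ell^{-1/8}),\qquad\mathbb P\big(|c'^\top\xi|>\ell^{3/8}\gamma\big)\le\ell^{-1/4}.$$
The claim follows, and it also holds under the tilt by uniform integrability. The tilted rejection probability is therefore at most $\alpha+o(1)$.

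*Case 2: $\|c'\|_2>\ell^{1/4}\gamma$.* The vector $v=c'/\|c'\|_2$ has $\|v\|_\infty\le\ell^{-1/4}$ and $v^\top g\le\sqrt{\mathcal E_k}$. Write $R_k=\{v^\top\xi\ge b(\xi_H)\}$. The distribution functions in (7) converge uniformly. Hence $\mathbb E\Phi(-b(\xi_H))\le\alpha+o(1)$, and the tilted rejection probability is at most
$$\mathbb E\Phi\big(\lambda\sqrt{\mathcal E_k}-b(\xi_H)\big)+o(1).$$
For $\Delta\ge0$, the map $p\mapsto\Phi(\Delta+\Phi^{-1}(p))$ is increasing and concave. Jensen's inequality finishes the proof. ∎

### A.3 Proof of Proposition 1

Monotonicity of $\Lambda$ follows from its definition. Continuity follows from
$$\mathbb E[B_\sigma^2;s<\sigma\le t]\le\sqrt{(t-s)\,\mathbb EB_\sigma^4}\le\sqrt{3(t-s)}.$$

**A grid approximation.** Consider a measure of mass $m$ on $[0,\infty)$ with tail function $U$. After running reflected Brownian motion for time $\delta$, its tail is
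$$(\mathsf H_mU)(x)=2m\bar\Phi(x/\sqrt\delta)+\int_0^\infty U(y)\,[\varphi_\delta(x-y)-\varphi_\delta(x+y)]\,dy,$$
where $\varphi_\delta$ is the $\mathcal N(0,\delta)$ density. The kernel is nonnegative and symmetric, and integrates to at most one. So $\mathsf H_m$ is monotone, and
$$\|(\mathsf H_mU-\mathsf H_{m'}U')_+\|_1\le\|(U-U')_+\|_1+|m-m'|.$$
For $\delta=1/N$ and $t_q=q\delta$, define
$$U_0=0,\qquad U_{q+1}=\min\{1-t_{q+1},\ \mathsf H_{1-t_q}U_q\},\qquad V_N(t_q)=4\int_0^\infty xU_q(x)\,dx.\tag{8}$$
Thus $U_q$ is the tail of a measure $\gamma_q$ of mass $1-t_q$. Each step diffuses this measure and then deletes its leftmost mass $\delta$.

**Lemma 4.** $0\le V_N(t_q)-V(t_q)\le2\sqrt{3\delta}$.

*Proof.* For any uniform $\sigma$, the Markov property and induction give $\mathbb P(|B_{t_q}|>x,\sigma>t_q)\le U_q(x)$. This proves the first inequality.

For the second, construct a uniform stopping time $\sigma_N$ as follows. At time $t_q$, mark the surviving paths with the smallest $|B_{t_q}|$, up to total probability $\delta$. At $q=0$, use an independent coin for this. Stop each marked path at an independent uniform time in $(t_q,t_{q+1})$.

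For $q<N$, let $\gamma_q'$ be the distribution of $|B_{t_q}|$ on the unmarked surviving paths. It follows the same diffuse-and-delete recursion as $\gamma_q$, starting from $(1-\delta)\gamma_0$. Both operations preserve domination of measures, so $\gamma_q'\le\gamma_q$.

The difference $\gamma_q-\gamma_q'$ has mass $\delta$ and is dominated by the law of $|B_{t_q}|$. Its second moment is therefore at most $\sqrt{3\delta}$. Since $V(t_q)\ge2\int x^2\,d\gamma_q'$, the claim follows. At $q=N$ both values are zero. ∎

**An explicit tail bound.** For every $y$, $\mathbb P(|y+B_s|>x)\ge\mathbb P(|B_s|>x)$. The strong Markov property therefore gives, for every uniform $\sigma$,
$$\mathbb P(|B_t|>x,\sigma>t)\le\bar U(t,x):=2\bar\Phi(x/\sqrt t)-\int_0^t2\bar\Phi(x/\sqrt s)\,ds.\tag{9}$$
Put $z=x/\sqrt t$ and $\psi(z)=\varphi(z)-z\bar\Phi(z)$. Differentiation in $t$ shows that the integral in (9) equals $2t[\bar\Phi(z)-z\psi(z)]$. Hence
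$$\bar U(t,x)-(1-t)=2tz\psi(z)-(1-t)[2\Phi(z)-1].\tag{10}$$

**Upper bounds on $V$.** The left side of (9) is also at most $1-t$. Since $4\int_0^\infty x\bar U(t,x)\,dx=2t-t^2$,
$$V(t)\le2t-t^2-4\int_0^\infty x\,[\bar U(t,x)-(1-t)]_+\,dx.\tag{11}$$
As $z\downarrow0$, (10) equals $2\varphi(0)(2t-1)z+o(z)$. By (1), $\Lambda(t)>0$ for $t>1/2$.

Next, restrict the integral in (11) to $z\le z_0=0.8$ and drop the positive part. Integration by parts gives
$$a:=\int_0^{z_0}z^2\psi(z)\,dz=\tfrac14\big[\Phi(z_0)-\tfrac12-z_0\varphi(z_0)+z_0^3\psi(z_0)\big]=0.02948\ldots,$$
$$b:=\int_0^{z_0}z[2\Phi(z)-1]\,dz=\tfrac12(z_0^2-1)[2\Phi(z_0)-1]+z_0\varphi(z_0)=0.12802\ldots.$$
Therefore, for all $t$,
$$V(t)\le2(1+2b)t-(1+8a+4b)t^2\le\frac{(1+2b)^2}{1+8a+4b}<0.903.$$

**Lower bounds on $V$.** We first show that
$$2\Phi(z)-1>2z\psi(z)\,e^{z\sqrt{\pi/2}}\qquad(z>0).\tag{12}$$
Write $\psi(z)=\varphi(z)e^{f(z)}$, where $f(z)=\log\int_0^\infty ye^{-zy-y^2/2}\,dy$. Then $f(0)=0$ and $f'(0)=-\sqrt{\pi/2}$. Also $f''(z)$ is the variance of the density proportional to $e^{-v(y)}$, with $v(y)=zy+y^2/2-\log y$.

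The Brascamp–Lieb inequality states that $\operatorname{Var}(y)\le\mathbb E[1/v''(y)]$ for strictly convex $v$. Integration by parts gives $\mathbb Ey^2=2-z\mathbb Ey\le2$. By Jensen's inequality,
$$f''(z)\le\mathbb E\frac{y^2}{1+y^2}\le\frac23.$$
Thus $\psi(z)e^{z\sqrt{\pi/2}}\le\varphi(0)e^{-z^2/6}$. Jensen's inequality also gives $z^{-1}\int_0^z\varphi>\varphi(0)e^{-z^2/6}$, and (12) follows.

By (10) and (12), $\bar U(s,x)<1-s$ whenever
$$x>\bar x(s):=\sqrt{2s/\pi}\,\Big(\log\frac s{1-s}\Big)_+.$$
Let $x_q$ be the marking threshold of $\sigma_N$ at time $t_q$. Applying (9) to $\sigma_N$ gives $\bar U(t_q,x_q)\ge1-t_{q+1}$ for $q\ge1$. So the thresholds are uniformly bounded on $[0,t]$ for each $t<1$ and large $N$. By continuity of $\bar U$, $\limsup_Nx_{\lfloor Ns\rfloor}\le\bar x(s)$ for $0<s<1$.

Moreover, $\mathbb E[B_{\sigma_N}^2;t_q<\sigma_N\le t_{q+1}]\le\delta(x_q^2+\delta)$. The reverse Fatou lemma yields
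$$\Lambda(t)\le2\int_0^t\bar x(s)^2\,ds.$$
This vanishes for $t\le1/2$. On $[0.5,0.7]$, convexity gives $\log\frac s{1-s}\le4.24\,(s-\frac12)$. Hence
$$V(0.7)\ge0.91-\frac4\pi(4.24)^2\cdot\frac{13}{7500}>0.87.\qquad∎$$

### A.4 Proof of Theorem 2

Condition on $(X,Y)$, with $\eta\to0$. Continue a sequential split past its stopping point until it has revealed every unit. For Algorithm 1, continue with the same rule.

Let $\mathcal I_\ell$ be the fold after $\ell$ steps, and put $\ell(t)=\min\{\ell:w(\mathcal I_\ell)\ge t\}$. This is a stopping time, and the overshoot of $w$ at it is at most $\eta$. Write $h_j(t)$, $\mathcal J(t)$ and $\mathcal F_t$ for the score, the unrevealed set and the history at that step. For a set $S$, define
$$N_S(t,x)=\sum_{j\in S}w_j\mathbf 1\{|h_j(t)|>x\}.$$

For each $j$, the sequence $h_j(\mathcal I_\ell)$ is a martingale. Its squared increment is $w_iG_{ij}^2$ when unit $i$ is revealed. Put
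$$\bar h_j=\max_\ell|h_j(\mathcal I_\ell)|,\qquad o_{jq}=\max_{\ell(t_q)\le\ell\le\ell(t_{q+1})}|h_j(\mathcal I_\ell)-h_j(t_q)|.$$
The Burkholder–Davis–Gundy inequality and (4) give
$$\mathbb E\sum_jw_j\bar h_j^4\le C,\qquad\mathbb E\sum_jw_jo_{jq}^4\le C\delta^2+o(1).\tag{13}$$

**Lemma 5 (the scores diffuse under every rule).** *Fix $0\le s<t\le1$, and let $S$ be $\mathcal F_s$-measurable. With $\mathsf H$ run for time $t-s$,*
$$\mathbb E\big\|N_S(t,\cdot)-\mathsf H_{w(S)}N_S(s,\cdot)\big\|_1\to0.$$

*Proof.* Let $D=\mathcal J(s)\setminus\mathcal J(t)$ and $\Delta_j=h_j(t)-h_j(s)$. Draw indices $j,j'$ independently from the distribution $w$, independently of everything else. For fixed reals $a,b$, put $x_i=u_i(aG_{ij}+bG_{ij'})$, so that
$$a\Delta_j+b\Delta_{j'}=\sum_{i\in D}x_i\xi_i.$$
By (4) and the definition of $\eta$, the following limits hold in probability:
$$\sum_{i\in D}x_i^2\to(a^2+b^2)(t-s),\qquad\sum_{i=1}^nx_i^2\to a^2+b^2,\qquad\max_i|x_i|\to0.$$

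The event $\{\max_i|x_i|\le1,\ \sum_ix_i^2\le a^2+b^2+1\}$ depends only on $(j,j')$ and has probability tending to one. On it, $\prod_{i\in D}\cos x_i$ is bounded below by a positive constant. Each newly revealed sign is uniform given the past, so optional stopping gives
$$\mathbb E\Big[\prod_{i\in D}\frac{e^{\mathrm ix_i\xi_i}}{\cos x_i}\,\Big|\,\mathcal F_s,j,j'\Big]=1.$$
The product of cosines converges in probability to $e^{-(a^2+b^2)(t-s)/2}$. Therefore
$$\mathbb E\big[e^{\mathrm i(a\Delta_j+b\Delta_{j'})}\mid\mathcal F_s,j,j'\big]\to e^{-(a^2+b^2)(t-s)/2}\quad\text{in }L^1.$$
Use this at $(a,-a)$, $(a,0)$ and $(0,-a)$. Expanding the square gives
$$\mathbb E\Big|\sum_{j\in S}w_je^{\mathrm iah_j(s)}\big(e^{\mathrm ia\Delta_j}-e^{-a^2(t-s)/2}\big)\Big|^2\to0.$$

Now compare the measures $\sum_{j\in S}w_j\delta_{h_j(t)}$ and $\sum_{j\in S}w_j\,\mathcal N(h_j(s),t-s)$. By Fourier inversion and dominated convergence, their integrals of any smooth compactly supported function differ by $o(1)$ in mean. The second measure has a uniformly bounded density, so the same holds for the indicator of $[-x,x]$.

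The two measures have equal mass, so their tails also differ by $o(1)$ in mean at each $x>0$. By (13), the expected tails are at most $\min(1,Cx^{-4})$. Dominated convergence completes the proof. ∎

**Parts (a) and (b).** Take $S=[n]$ for (a) and $S=\mathcal S_k$ for (b). In both cases,
$$m_q:=w(S\cap\mathcal J(t_q))/w(S)=1-t_q+o(1).$$
For (b), this holds because Step 1 of the algorithm keeps the revealed shares within $\max_iw_i/\min_kw(\mathcal S_k)$ of one another. Define
$$\hat U_q=\frac{N_{S\cap\mathcal J(t_q)}(t_q,\cdot)}{w(S)},\qquad\hat U_q^*=\frac{N_{S\cap\mathcal J(t_q)}(t_{q+1},\cdot)}{w(S)},\qquad d_q^\pm=\mathbb E\|(\hat U_q-U_q)_\pm\|_1.$$

*Step 1: comparison with the recursion.* Every rule satisfies $\hat U_{q+1}\le\min\{m_{q+1},\hat U_q^*\}$. Let $c_q$ be the $L^1$ norm of the gap in this inequality. Lemma 5 and the contraction property of $\mathsf H$ give
$$d_{q+1}^+\le d_q^++o(1),\qquad d_{q+1}^-\le d_q^-+\mathbb Ec_q+o(1).$$
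Since $d_0^\pm=0$, every rule has $d_q^+\to0$ for fixed $N$.

*Step 2: the gap for Algorithm 1.* Let $D$ be the units of $S$ revealed between $t_q$ and $t_{q+1}$. Let $J'=S\cap\mathcal J(t_{q+1})$ and $y_j=|h_j(t_{q+1})|$. At a point $x$, the gap equals
$$\min\big\{w(\{i\in D:y_i>x\}),\ w(\{j\in J':y_j\le x\})\big\}\big/w(S).$$
When $i\in D$ was chosen, every $j\in J'$ was available and had an absolute score at least as large. Hence $y_i-2o_{iq}\le y_j+2o_{jq}$.

If either set is empty, the gap is zero. Otherwise choose $y^*$ between $\max_{i\in D}(y_i-2o_{iq})$ and $\min_{j\in J'}(y_j+2o_{jq})$. The minimum above is then at most
$$\min\big\{w(D),\ w(\{j:2o_{jq}\ge|x-y^*|\})\big\}.$$
Markov's inequality and integration over $x$ give
$$c_q\le C\,w(D)^{3/4}\Big(\sum_jw_jo_{jq}^4\Big)^{1/4}.$$
By (13), $\mathbb Ec_q\le C\delta^{5/4}+o(1)$. Summing over at most $N$ blocks, $d_q^-\le C\delta^{1/4}+o(1)$.

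*Step 3: second moments and intermediate times.* Put $\mathcal E_S(\ell)=2\sum_{j\in S\setminus\mathcal I_\ell}w_jh_j(\mathcal I_\ell)^2$. Then $\mathcal E_S(\ell(t_q))/w(S)=4\int_0^\infty x\hat U_q(x)\,dx$. Both $\mathbb E\hat U_q(x)$ and $U_q(x)$ are at most $Cx^{-4}$. So, for every $R>0$,
$$\mathbb E\big(\mathcal E_S(\ell(t_q))/w(S)-V_N(t_q)\big)_\pm\le4R\,d_q^\pm+CR^{-2}.\tag{14}$$
For $\ell(t_q)\le\ell\le\ell(t_{q+1})$, Cauchy–Schwarz bounds $|\mathcal E_S(\ell)-\mathcal E_S(\ell(t_q))|$ by
$$2(\delta+\eta)^{1/2}\Big(\sum_jw_j\bar h_j^4\Big)^{1/2}+4\Big(\sum_jw_j\bar h_j^2\Big)^{1/2}\Big(\sum_{q'}\sum_jw_jo_{jq'}^4\Big)^{1/4}.$$
This bound does not depend on $\ell$ or $q$, so it applies at a data-dependent stopping step. By (13), its mean is at most $C\delta^{1/4}+o(1)$.

Combine this with (14), Lemma 4 and the continuity of $V$. Let $n\to\infty$, then $N\to\infty$, then $R\to\infty$. The bound on $d_q^+$ gives (a), and the bounds on $d_q^+$ and $d_q^-$ together give (b).

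**Part (c).** For a blind split, $\xi$ is uniform given $\mathcal I$. The variable $\mathcal E=2\|A_{\mathcal J\mathcal I}\xi_{\mathcal I}\|^2$ then has conditional mean $2\|A_{\mathcal J\mathcal I}\|_F^2$. Its conditional variance is at most $8\|A\|^2\|A\|_F^2\to0$. Now apply (3).

**Part (d).** Put $m=w(\mathcal J)$. We prove two bounds.

First, $\mathcal E+m^2\le1+o_{\mathbb P}(1)$. Suppose not. Along a subsequence, the event $\{\mathcal E+m^2\ge1+\varepsilon,\ |Q_{\mathcal I}|\le C\}$ then has probability at least $\varepsilon$, for some $\varepsilon,C>0$. By (5) and Lemma 2, for every $x>0$,
$$\bar\Phi(x)=\lim\mathbb P(Q>x)\ge\varepsilon\,\bar\Phi\big((x+C)/\sqrt{1+\varepsilon}\big).$$
This is false for large $x$.

Second, let $H_j=h_j([n])$. Then
$$\sum_{j\in\mathcal J}w_jH_j^2\le\tfrac94m+\sum_jw_j\big(H_j^2-\tfrac94\big)_+.$$
Apply Lemma 5 with $s=0$, $t=1$ and a fixed order, together with (13). The last sum converges in mean to
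$$\mathbb E\big(B_1^2-\tfrac94\big)_+=3\varphi(1.5)-2.5\,\bar\Phi(1.5)<0.222.$$
By validity and (3), the left side has conditional mean $\mathcal E/2+m^2+o(1)$ given $\mathcal F$. Hence
$$\mathcal E\le4.5m-2m^2+0.444+o_{\mathbb P}(1).$$

For $m\le1/8$, the second bound is at most $0.976+o_{\mathbb P}(1)$. For $m\ge1/8$, the first gives $\mathcal E\le63/64+o_{\mathbb P}(1)$.

All four parts transfer to $\mathbb P_1$ by contiguity. ∎

### A.5 Proofs of Proposition 2, Corollary 1 and Theorem 3

*Proposition 2.* Condition on the covariates, the potential outcomes, the independent randomness and the assignments in non-null subgroups. The observed outcomes are then fixed, and the remaining assignments are i.i.d.

The event that a sequential rule produces a given record depends only on the assignments revealed in that record. The unrevealed null assignments therefore remain i.i.d. given the record. Each null $p$-value is an exact tail probability computed from its own block $Z_{\mathcal J_k}$, and these blocks are disjoint. ∎

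*Corollary 1.* Let $P$ be the least-squares projection matrix. Under $\mathbb P_0$,
$$\mathbb E\,n^{-1}\sum_i[\hat\mu(X_i)-\mu(X_i)]^4=3\nu^4\,\mathbb E\,n^{-1}\sum_iP_{ii}^2\le3\nu^4(d+1)/n\to0.$$
So Assumption 2 holds.

Let $\rho$ be the radius of the sphere. Under $\mathbb P_1$, $\beta\sim\mathcal N(0,\rho^2I_d/d)$. Couple it with $\beta'=\rho\beta/\|\beta\|$. The Kullback–Leibler divergence between the corresponding data laws is $n\|\beta-\beta'\|^2/(8\nu^2)$. Since $\mathbb E\|\beta-\beta'\|^2\le2\rho^2/d$, its mean is at most $\lambda\sqrt{2/d}\to0$. Thus $\mathbb P_1$ is within $o(1)$ in total variation of the uniform mixture over the sphere.

Worst-case power is at most average power, so Theorems 1 and 2(a) give the upper bound. The residuals and the $G_{ij}$ are unchanged by a joint rotation of the covariates and $\beta$. Algorithm 1 therefore has constant power on the sphere, and Theorems 1 and 2(b) identify its limit. ∎

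*Theorem 3.* By Theorem 2(a), equation (1) and the monotonicity of $\Lambda$,
$$\mathcal E+w(\mathcal J)^2\le1-\Lambda(w(\mathcal I))+o_{\mathbb P}(1)\le1-\Lambda(t)+o_{\mathbb P}(1).$$
Algorithm 1 attains equality by Theorem 2(b). For blind splits, Theorem 2(c) gives $\mathcal E+w(\mathcal J)^2=1-w(\mathcal I)^2+o_{\mathbb P}(1)$. Now apply Theorem 1(b) and Proposition 1. ∎

### A.6 Verification of Assumption 3

*Linear effects.* Given $X_1$, $G_{12}\sim\mathcal N(0,\|X_1\|^2/d)$. Also $\mathbb EG(X_1,X_1)^2=d+2$. These facts give the moment conditions.

The four-cycle expectation is the second moment of $\mathbb E[M_{12}M_{23}\mid X_1,X_3]$. For the two choices of $M$, this conditional expectation equals
$$\frac{X_1^\top X_3}d\qquad\text{and}\qquad\Big(\frac{\|X_1\|^2}d-1\Big)\Big(\frac{\|X_3\|^2}d-1\Big)+\frac{2(X_1^\top X_3)^2}{d^2}.$$
Both tend to zero in $L^2$.

*Interactions.* Here $\mathbb EG_{12}^2=1$ and $G(x,x)^2=\binom dp$. Hypercontractivity gives $\mathbb EG_{12}^8\le7^{4p}$.

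Each $M$ is a function of the coordinatewise product of its two arguments. Its four-cycle expectation is therefore the sum of the fourth powers of its Fourier coefficients on $\{\pm1\}^d$. The sum of their squares is bounded, so it suffices that the largest coefficient tends to zero.

For $G$, the largest coefficient is $\binom dp^{-1/2}$. For $G^2-1$, the coefficient at $\emptyset$ is zero. At $T\ne\emptyset$, it is the fraction of $p$-sets $S$ with $|S\triangle T|=p$. This requires $|T|\le2p$ and $S\cap T\ne\emptyset$, so the fraction is at most $2p^2/d$. ∎
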